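\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Nonrigid complete Schouten solitons]{Scalar curvature and nonrigidity of complete gradient Schouten solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that complete gradient Schouten solitons need not be rigid. There are shrinking ones with nonconstant scalar curvature in every dimension $n\geq4$, and expanding ones in every dimension $n\geq3$. Both ranges are optimal. We also sharpen Borges' estimates for the scalar curvature and for the gradient of the potential function: we find the equality cases, and we improve the lower bounds by terms of optimal order. As an application, we classify the complete expanding Schouten solitons of dimension three.
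\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $(M^n,g)$ be a connected Riemannian manifold, $n\geq3$, with Ricci tensor $Ric$ and scalar curvature $R$. Given $f\in C^\infty(M)$ and $\lambda\in\RR$, the quadruple $(M^n,g,f,\lambda)$ is a {\it gradient Schouten soliton} when
\begin{align}\label{fundeq}
	Ric+\nabla\nabla f=\mu g,\qquad \mu=\frac{R}{2(n-1)}+\lambda .
\end{align}
It is {\it shrinking} if $\lambda>0$, {\it steady} if $\lambda=0$ and {\it expanding} if $\lambda<0$. These metrics were introduced by Catino and Mazzieri \cite{catino}. They are the solitons of the Ricci--Bourguignon flow at the value of the parameter where parabolicity is lost.

The basic examples are the following. For $0\leq k\leq n$ put
\begin{align*}
	R_k=\frac{2(n-1)k\lambda}{2(n-1)-k}.
\end{align*}
If $\bar N^k$ is Einstein with scalar curvature $R_k$, then $\RR^{n-k}\times\bar N^k$ is a Schouten soliton with $f=\frac\mu2\|x\|^2$, $x\in\RR^{n-k}$. So is its quotient by a group $\Gamma$ of isometries acting freely on $\bar N$ and orthogonally on $\RR^{n-k}$. These solitons are called {\it rigid}. The one with $k=0$ is the {\it Gaussian soliton}, and we call those with $k=n-1$ {\it cylinders}. A complete Schouten soliton is known to be rigid if
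\begin{enumerate}
	\item {\it it is compact, or steady, or shrinking with $n=3$} \cite{catino};
	\item {\it its Ricci tensor has at most two eigenvalues at each point, or it is Bach-flat with $n\geq4$} \cite{borges2}.
\end{enumerate}
Without further hypotheses, Borges \cite[Theorem 1.1]{borges} proved the following. If the soliton is complete, $\lambda\neq0$ and $f$ is nonconstant, then $f$ has a global minimum $f_0$ when $\lambda>0$, a global maximum $f_0$ when $\lambda<0$, and
\begin{gather}
	0\leq\lambda R\leq2(n-1)\lambda^2,\label{scal}\\
	2\lambda(f-f_0)\leq|\nabla f|^2\leq4\lambda(f-f_0).\label{grad}
\end{gather}

As far as we know, all complete examples found so far are rigid. It is therefore natural to ask whether \eqref{scal} can be improved to $R\in\{R_0,\ldots,R_{n-1}\}$, or even to rigidity. Our first theorem shows that $R$ does take one of these values on the critical set of $f$, and sharpens \eqref{scal} and \eqref{grad} elsewhere.

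\begin{theorem}\label{thm1}
	Let $(M^n,g,f,\lambda)$, $\lambda\neq0$, be a complete Schouten soliton with $f$ nonconstant. The critical set $N$ of $f$ is a connected submanifold of dimension $k\leq n-1$, and $R=R_k$ on $N$. If $r$ is the distance to $N$, exactly one of the following holds:
	\begin{enumerate}
		\item[(i)] the soliton is Gaussian;
		\item[(ii)] the soliton is a cylinder;
		\item[(iii)] $k\leq n-2$, the four inequalities in \eqref{scal} and \eqref{grad} are strict on $M\setminus N$, and there is $c_0>0$ such that, for $r\geq1$,
		\begin{align}\label{improved}
			\lambda R\geq\frac{c_0}{r^2},\qquad |\nabla f|^2\geq2\lambda(f-f_0)+c_0\log r .
		\end{align}
	\end{enumerate}
\end{theorem}

The first estimate in \eqref{improved} is the counterpart of a bound of Chow, Lu and Yang \cite{cly} for shrinking Ricci solitons. Our main result answers the question above in the negative, in every case not excluded by \cite{catino}. It also shows that both orders in \eqref{improved} are optimal.

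\begin{theorem}\label{thm2}
	There are complete Schouten solitons with nonconstant scalar curvature which are shrinking, for every $n\geq4$, and expanding, for every $n\geq3$. More precisely:
	\begin{enumerate}
		\item\label{itA} if $n\geq4$ and $n\neq5,7,9$, there is a shrinking one on a complex line bundle over a compact manifold; for even $n$ this is the blow-up of $\mathbb{C}^{n/2}$ at the origin;
		\item\label{itB} if $n=2d+1\in\{5,7,9\}$, there are infinitely many pairwise nonhomothetic shrinking ones on $\RR^{d+1}\times\mathbb{S}^d$;
		\item\label{itC} if $n\geq3$, there is an expanding one on $\RR^n$.
	\end{enumerate}
	In \eqref{itA} and \eqref{itC}, the range of $\lambda R$ is the whole interval $(0,\lambda R_{n-2}]$. Moreover, in these two cases $R=O(r^{-2})$ and $|\nabla f|^2-2\lambda(f-f_0)=O(\log r)$ as $r\to\infty$.
\end{theorem}

The Ricci tensor of the examples in \eqref{itB} and \eqref{itC} has at most three eigenvalues, so the number two in \cite{borges2} is optimal. In dimension three the expanding example is essentially unique. Together with \cite{catino}, the next result completes the classification in this dimension.

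\begin{theorem}\label{thm3}
	A complete three-dimensional expanding Schouten soliton is either rigid, or its universal cover is homothetic to the soliton of Theorem \ref{thm2}\eqref{itC}.
\end{theorem}

Our constructions have models among Ricci solitons. These are the K\"ahler shrinkers of Feldman, Ilmanen and Knopf \cite{fik} for \eqref{itA}, the shrinkers of Angenent and Knopf \cite{ak} for \eqref{itB}, and the expanders of Gastel and Kronz \cite{gk} for \eqref{itC}. Shooting methods for Ricci solitons on line bundles appear in \cite{appleton,dhw}, and the torus bundles we use in odd dimensions are of the type studied by Wang and Ziller \cite{wz}. For \eqref{itB} we use the oscillation of B\"ohm's Ricci-flat metrics and his idea of counting zeros \cite{bohm}; see also \cite{dhw}.

The feature special to Schouten solitons is that the mean curvature $h$ and the shape operator $A$ of the level sets of $f$ satisfy $h'=-|A|^2$. A solution is thus complete as long as $|A|<h$. For \eqref{itA}, the main step is to show that solutions can only leave this cone transversally (Lemma \ref{tangency}).

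Two questions are not settled here. We do not know whether $\lambda R\leq\lambda R_{n-2}$ always holds in case (iii); it does for $n=3$ and for all our examples. Also, a shrinking Schouten soliton with constant scalar curvature is a Ricci soliton, and its rigidity is a conjecture of Cao (see \cite{chengzhou,horacio}), on which our examples have no bearing.

Section \ref{prelim} describes a complete soliton as a tube around $N$, and Section \ref{behavior} contains the proof of Theorem \ref{thm1}. In Section \ref{ode} we set up the ordinary differential equations and prove Theorem \ref{thm2}\eqref{itC} and Theorem \ref{thm3}. The shrinking solitons are constructed in Sections \ref{bundles} and \ref{low}.

\section{Preliminary Results}\label{prelim}

We shall need two identities of Catino and Mazzieri.

\begin{proposition}[\cite{catino}]
	On a gradient Schouten soliton,
	\begin{align}\label{CM}
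		Ric(\nabla f,\cdot)=0,\qquad \langle\nabla f,\nabla R\rangle+2\mu R=2|Ric|^2 .
	\end{align}
\end{proposition}

In particular,
\begin{align}\label{eigen}
	\nabla_{\nabla f}\nabla f=\mu\nabla f .
\end{align}

Consider a metric $dr^2+g_r$ on the product of an interval with a manifold $\Sigma^{n-1}$. Let $A=\frac12g_r^{-1}g_r'$ be the shape operator of the slices, $h=\tr A$, and $\rho$ the Ricci endomorphism of $g_r$. A prime denotes the derivative in $r$, and $A^\circ$, $\rho^\circ$ are the trace-free parts. Recall that
\begin{gather*}
	Ric(\partial_r,\partial_r)=-h'-|A|^2,\qquad Ric(\partial_r,\cdot)|_{T\Sigma}=\dv A-dh|_{T\Sigma},\\
	Ric|_{T\Sigma}=\rho-A'-hA .
\end{gather*}
Suppose that $f$ is a nonconstant function of $r$ without critical points, and let $u=f'$. By \eqref{CM}, equation \eqref{fundeq} and its trace give
\begin{gather}
	A'=\rho-\mu I+(u-h)A,\label{eqA}\\
	u'=\mu=2\lambda-\frac{uh}{n-1},\label{equ}\\
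	h'=-|A|^2.\label{eqh}
\end{gather}
Moreover, $h$ depends only on $r$ and $\dv A=0$. Conversely, these conditions imply $Ric+\nabla\nabla f=\mu g$, whose trace is $R=2(n-1)(\mu-\lambda)$, so they imply \eqref{fundeq}. Writing
\[
	\sigma=h^2-|A|^2,
\]
we deduce from \eqref{eqA}--\eqref{eqh} that
\begin{align}\label{conseq}
	(n-1)\mu'=u|A|^2-\mu h,\qquad \tr\rho-\sigma=2(n-1)(\mu-\lambda)=R .
\end{align}
We denote by $J(r)$ a positive function with $J'=hJ$.

The local structure of the regular level sets of $f$ was found in \cite{catino}. The next result is a global version. For Ricci solitons with constant scalar curvature it is known \cite{chengzhou,ferlo}, through Wang's theory of transnormal functions \cite{wang}.

\begin{proposition}\label{tube}
	Under the hypotheses of Theorem \ref{thm1}, $N$ is a connected submanifold of dimension $k\leq n-1$, on which $R=R_k$. Its normal exponential map is a diffeomorphism onto $M$. On $M\setminus N$ we have $g=dr^2+g_r$, and $f$ is locally a function of $r$, globally so if $k\leq n-2$. Furthermore,
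	\begin{align}\label{basic}
		h\geq0,\qquad r\leq u/\lambda\leq2r .
	\end{align}
\end{proposition}

\begin{proof}
	By \eqref{scal} and \eqref{grad}, $1\leq\mu/\lambda\leq2$ and $N=f^{-1}(f_0)\neq\emptyset$. Let $H$ be the Hessian of $f$ at $p\in N$, and $k=\dim\ker H$. Differentiating \eqref{eigen} at $p$ gives $H^2=\mu H$. Hence $R(p)=\tr(\mu I-H)=k\mu(p)$, that is, $R(p)=R_k$. The value $k=n$ is excluded by \eqref{scal}.

	Near $p$, the eigenvalues of $\nabla\nabla f$ close to $\mu(p)$ determine a smooth subbundle $E\subset TM$ of rank $n-k$. By \eqref{eigen}, $\nabla f$ is a section of $E$, and its derivative at $p$ is onto $E_p$. So near $p$ the set $N$ is a $k$-dimensional submanifold, with normal space $E_p$ at $p$.

	On $M\setminus N$ let $\xi=\pm\nabla f/|\nabla f|$, with the sign of $\lambda$, and let $u=\langle\nabla f,\xi\rangle$. By \eqref{eigen}, the integral curves of $\xi$ are unit speed geodesics along which $u'=\mu$. Thus the curve through a point $p'$ exists for all positive times, and backwards it reaches $N$ in time at most $|\nabla f(p')|/|\lambda|$. By continuity, it arrives in the direction of a $\mu$-eigenvector of the Hessian, hence orthogonally to $N$. If $p'$ is close to a given point of $N$, this segment is short, so it is the unique short normal geodesic from $N$ to $p'$.

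	It follows that the integral curves of $\xi$ are exactly the geodesic rays normal to $N$. The normal exponential map is therefore bijective. It is a diffeomorphism near the zero section and it carries the radial flow to the flow of $\xi$, so it is a global diffeomorphism. In particular $N$ is connected, $\xi=\nabla r$ and $df=u\,dr$. When $k\leq n-2$ the level sets of $r$ are connected. Finally, \eqref{basic} follows from \eqref{equ} and $1\leq\mu/\lambda\leq2$.
\end{proof}

\section{Behavior of $R$ and Proof of Theorem \ref{thm1}}\label{behavior}

The equality cases rest on a unique continuation property.

\begin{lemma}\label{ucp}
	In Proposition \ref{tube}, assume that $k\leq n-2$. If $A^\circ$ vanishes on a nonempty open subset of $M\setminus N$, then the soliton is Gaussian.
\end{lemma}

\begin{proof}
	Since $\dv A=0$ and $h=h(r)$, the first variation formula for the Ricci tensor \cite[Theorem 1.174]{besse} gives $\rho'=-\Delta_LA^\circ-2A\rho$. Here $\Delta_L$ is the Lichnerowicz Laplacian of $g_r$, with principal part $\Delta=\tr\nabla\nabla$. Therefore, locally uniformly,
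	\[
		(\rho^\circ)'=-\Delta A^\circ+O(|A^\circ|+|\rho^\circ|).
	\]
	By \eqref{eqA}, $(A^\circ)'=\rho^\circ+(u-h)A^\circ$. Differentiating and eliminating $\rho^\circ$, we obtain
	\[
		|(A^\circ)''+\Delta A^\circ|\leq C\left(|A^\circ|+|(A^\circ)'|\right)
	\]
	on compact subsets of the connected manifold $M\setminus N$. Aronszajn's theorem \cite{aron} states that a solution of such a second order elliptic inequality, with scalar principal part, vanishes identically if it vanishes on an open set. So $A^\circ\equiv0$.

	Now $h'=-h^2/(n-1)$, and $h\sim(n-1-k)/r$ as $r\to0$. Thus $h=(n-1)/r$, $k=0$ and $A=I/r$. This means that $M$ is the Euclidean space, and then $\nabla\nabla f=\lambda g$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
	The first assertion is in Proposition \ref{tube}. Suppose that $k=n-1$. The values of $h(0)$ along two opposite normal rays are opposite, so $h(0)=0$ by \eqref{basic}. Then \eqref{eqh} and $h\geq0$ force $A\equiv0$. By \eqref{eqA} and \eqref{equ}, $\mu=2\lambda$ and $\rho=2\lambda I$, and the soliton is a cylinder.

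	Suppose now that $k\leq n-2$ and that the soliton is not Gaussian. If $\lambda R=2(n-1)\lambda^2$ at some $r_1>0$, then $h(r_1)=0$ by \eqref{equ}. As before, $A=0$ for $r\geq r_1$, which contradicts Lemma \ref{ucp}.

	By \eqref{CM}, $(\lambda u^2R)'=2\lambda u|Ric|^2\geq0$, and $u(0)=0$. If $R(r_1)=0$ for some $r_1>0$, then $Ric=0$ for $r\leq r_1$. There $A=(\mu/u)I$ by \eqref{fundeq}, again contradicting Lemma \ref{ucp}. So \eqref{scal} is strict on $M\setminus N$. The same monotonicity and \eqref{basic} give
	\[
		\lambda R(r)\geq\frac{u(1)^2R(1)}{4\lambda r^2},\qquad r\geq1 .
	\]
	The statements about $|\nabla f|^2=u^2$ follow by integrating
	\begin{align}\label{gradder}
		\left(u^2-2\lambda f\right)'=\frac{uR}{n-1},\qquad \left(4\lambda f-u^2\right)'=u\left(2\lambda-\frac{R}{n-1}\right),
	\end{align}
	and using \eqref{basic} once more.
\end{proof}

\section{Reduction to Ordinary Differential Equations and the Expanding Case}\label{ode}

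We look for solitons $dr^2+g_r$ on the total space of a vector bundle of rank $d+1\geq2$, in two families. In both, $g_r$ depends on warping functions $(a_1,a_2,a_3)=(a,b,c)$, where the last one may be absent. The eigenvalues of $A$ are $y_i=a_i'/a_i$, also written $(x,y,z)$, with multiplicities $d_i$ and $d_1=d$. The endomorphism $\rho$ is diagonal in the same splitting, with eigenvalues $\rho_i$.

\subsection*{Warped products}
Let $(N,g_N)$ be complete with $Ric_N=P_0g_N$. On $\RR^{d+1}\times N$ take $g_r=a^2g_{\mathbb{S}^d}+b^2g_N$. Then
\[
	\rho_1=F:=(d-1)/a^2,\qquad \rho_2=P:=P_0/b^2 .
\]

\subsection*{Line bundles}
Let $B=(\mathbb{CP}^\ell)^s$, of real dimension $m=2\ell s$. Let $g_B$ be the product of the Fubini--Study metrics with Einstein constant $\kappa=2(\ell+1)$. The $T^s$-bundle $(\mathbb{S}^{2\ell+1})^s\to B$ has connection forms $\theta_i$ with $d\theta_i=2\omega_i$, where $\omega_i$ is the K\"ahler form of the $i$-th factor.

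Put $\mathbf{1}=(1,\ldots,1)\in\RR^s$. Let $V\subset\mathbf{1}^\perp$ be a rational subspace of dimension $j\geq0$, such that the matrix of the orthogonal projection onto $V$ has constant diagonal. Choose an orthogonal basis $v^\alpha$ of $V$ with $|v^\alpha|^2=s$. Then $\sum_\alpha(v_i^\alpha)^2=j$ for every $i$.

Let $T'\subset T^s$ be the subtorus with Lie algebra $(V\oplus\RR\mathbf{1})^\perp$, and let $\Sigma=(\mathbb{S}^{2\ell+1})^s/T'$. The diagonal circle of $T^s$ meets $T'$ in a group whose order $\nu$ divides $s$, because the product of the coordinates equals $1$ on $T'$. The quotient circle $\mathbb{S}^1$ acts freely on $\Sigma$, with connection form $\theta=\frac\nu s\sum\theta_i$. The forms $\phi^\alpha=\sum v_i^\alpha\theta_i$ descend to $\Sigma/\mathbb{S}^1$. On the line bundle $M=\Sigma\times_{\mathbb{S}^1}\mathbb{C}$, which has $d=1$ and dimension $n=m+j+2$, take
\[
	g_r=a^2\theta^2+\kappa b^2g_B+\kappa^2S_0c^2\sum_\alpha(\phi^\alpha)^2,\qquad S_0>0 .
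\]
The curvature forms $d\theta$, $d\phi^\alpha$ are parallel on $B$ and mutually orthogonal. The formulas for submersions with totally geodesic fibers \cite[Chapter 9]{besse} then show that $\rho$ is diagonal, with $(d_1,d_2,d_3)=(1,m,j)$ and
\begin{gather}
	\rho_1=mQ,\qquad \rho_2=P-2Q-2jS,\qquad \rho_3=mS,\label{rhos}\\
	P=\frac1{b^2},\qquad Q=\frac{q^2a^2}{4b^4},\qquad S=\frac{S_0c^2}{b^4},\qquad q=\frac{\nu}{s(\ell+1)} .\notag
\end{gather}
The differential equations below still make sense for $S_0=0$, and we allow this value of the parameter. When $j=0$, everything involving $c$, $z$ or $S$ is to be omitted.

\medskip

In both families the eigendistributions of $A$ are geodesic, so $\dv A=0$. One also checks directly that $(\tr\rho)'=-2\langle\rho,A\rangle$. We regard \eqref{eqA} and \eqref{equ} as a system for $a_i$ and $u$, with $\mu$ defined by the last expression in \eqref{equ}. The next lemma is of a familiar kind, compare \cite{ew}.

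\begin{lemma}\label{local}
	For all values of the parameters, the system \eqref{eqA}, \eqref{equ} has a unique solution near $r=0$ with $a=r+O(r^3)$, $b,c=1+O(r^2)$ and $x-1/r,\ y,\ z,\ u=O(r)$. The functions $a/r$, $b$, $c$, $u/r$ are even and analytic, and together with their derivatives they depend continuously on the parameters. The solution satisfies \eqref{eqh}, and
	\begin{align}\label{initial}
		\mu(0)=\frac{2(n-1)\lambda}{n-1+d},\qquad (d+1)y_i'(0)=\rho_i(0)-\mu(0)\quad(i\geq2).
	\end{align}
\end{lemma}

\begin{proof}
	Write $a=r\exp(r^2v_1)$, $x=1/r+r\eta_1$, $u=r\upsilon$, and for $i\geq2$ write $a_i=\exp(r^2v_i)$, $y_i=r\eta_i$. With $\delta=d/(n-1)$, the system becomes $rv_i'=\eta_i-2v_i$ for all $i$, and
	\begin{align*}
		r\upsilon'&=2\lambda-(1+\delta)\upsilon+\cdots,\\
		r\eta_i'&=\rho_i(0)-2\lambda+\delta\upsilon-(d+1)\eta_i+\cdots\qquad(i\geq2),\\
		r\eta_1'&=-2(d-1)v_1-(2d+1)\eta_1-\textstyle\sum_{i\geq2}d_i\eta_i-2\lambda+(1+\delta)\upsilon+\cdots .
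	\end{align*}
	The dots stand for $r^2$ times an analytic function of $r^2$, the unknowns and the parameters. This has the form $rU'=\mathcal{M}U+U_0+r^2G(r^2,U)$. The constant matrix $\mathcal M$ is block triangular, and its eigenvalues $-1-\delta$, $-d-1$, $-2$, $-3$, $-2d$ are negative. Hence the bounded solutions are the fixed points of
	\[
		U\longmapsto\int_0^1\tau^{-\mathcal{M}-I}\left(U_0+\tau^2r^2G(\tau^2r^2,U(\tau r))\right)d\tau .
	\]
	For small $\varepsilon$ this is a contraction on a large ball, both among continuous functions on $[0,\varepsilon]$ and among even holomorphic functions on $|r|<\varepsilon$, locally uniformly in the parameters. This gives existence, uniqueness, regularity and \eqref{initial}.

	By the trace of \eqref{eqA}, the function $\mathcal{C}=h'+|A|^2$ equals $\tr\rho-2(n-1)\lambda+2uh-h^2+|A|^2$. Differentiating, we find $\mathcal{C}'=2(u-h)\mathcal{C}$, so $J^2e^{-2f}\mathcal{C}$ is constant. As $r\to0$, $\mathcal{C}$ is bounded and $J\to0$. Thus $\mathcal{C}\equiv0$.
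\end{proof}

By these parity properties, $g$ and $f$ are smooth across the zero section, provided $S_0>0$ when $j>0$. A solution which exists for all $r>0$ then defines a complete Schouten soliton. The following lemma gives a criterion for this.

\begin{lemma}\label{cone}
	Suppose that the solution exists and satisfies $|A|^2<h^2/d$ on $(0,T)$, where $0<T\leq\infty$. If $T$ is finite, the solution extends beyond $T$. For finite $r\in(0,T]$ we have $d/r\leq h\leq(n-1)/r$, and if $\lambda\neq0$, then
	\begin{align}\label{coneest}
		r\leq u/\lambda<2r,\qquad \lambda\mu>0,\qquad \lambda(uh-d\mu)>0 .
	\end{align}
	The last inequality is equivalent to $\lambda R<\lambda R_{n-1-d}$. If moreover $T=\infty$ and $\int_1^\infty|A^\circ|\,dr<\infty$, then each $a_i/r$ has a positive limit, and $R=O(r^{-2})$.
\end{lemma}

\begin{proof}
	The bounds for $h$ follow from $(1/h)'=|A|^2/h^2\in[1/(n-1),1/d]$. They bound $A$, hence $\log a_i$ and $u$, near a finite $T$, so the solution extends. By \eqref{equ}, $(J^{1/(n-1)}u)'=2\lambda J^{1/(n-1)}$, so $u/\lambda>0$. Then $2-u/(\lambda r)\leq(u/\lambda)'<2$, which gives the first two claims in \eqref{coneest}.

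	The function $\Theta=uh-d\mu=(n-1+d)(\mu(0)-\mu)$ vanishes at $r=0$. By \eqref{conseq},
	\[
		\frac{n-1}{n-1+d}\,\Theta'+\frac hd\,\Theta=u\left(\frac{h^2}d-|A|^2\right).
	\]
	Hence $\lambda\Theta>0$. This is the stated bound for $R$, since $R=2(n-1)(\mu-\lambda)$.

	Finally, $(\log(hJ^{1/(n-1)}))'=-|A^\circ|^2/h$ and $|A^\circ|\leq h$. If $|A^\circ|$ is integrable at infinity, then $(J^{1/(n-1)})'$ and all $a_i/J^{1/(n-1)}$ have positive limits. So does $a_i/r$, and $R=\tr\rho-\sigma=O(r^{-2})$.
\end{proof}

Suppose that a soliton with $d=1$ and $\lambda\neq0$ satisfies all the hypotheses of Lemma \ref{cone}, including the last ones. Its critical set is the zero section, where $R=R_{n-2}$. It falls under Theorem \ref{thm1}(iii), so $0<\lambda R<\lambda R_{n-2}$ for $r>0$. Also $R=O(r^{-2})$, and \eqref{gradder} gives $|\nabla f|^2-2\lambda(f-f_0)=O(\log r)$. Such a soliton therefore has all the properties listed at the end of Theorem \ref{thm2}.

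\begin{proof}[{\bf Proof of Theorem \ref{thm2}\eqref{itC}}]
	Take the warped product with $d=1$, $N=\RR^{n-2}$ and $\lambda<0$, so that $\rho=0$. By \eqref{initial}, $x,y>0$ for small $r$. Let $(0,T)$ be the maximal interval where this holds. There $|A|<h$, so $\mu<0$ by Lemma \ref{cone}. From \eqref{eqA},
	\[
		(Je^{-f}y)'=-\mu Je^{-f}>0,\qquad (Je^{-f}(x-y))'=0 .
	\]
	If $T$ were finite we would get $x>y>0$ at $T$. So $T=\infty$. Since $J$ increases and $f\leq f(0)+\lambda r^2/2$, the function $x-y$, which is a constant multiple of $e^f/J$, is integrable at infinity. All the hypotheses of Lemma \ref{cone} hold.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
	If $f$ is constant, $M$ is Einstein. So we may assume that we are in case (iii) of Theorem \ref{thm1}, and that $M$ is simply connected. The level sets are surfaces, so $\rho^\circ=0$. By \eqref{eqA}, the endomorphism $Je^{-f}A^\circ$ does not depend on $r$.

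	If $k=0$, then $A^\circ=O(r)$ as $r\to0$. Hence $A^\circ\equiv0$, which is excluded by Lemma \ref{ucp}. So $k=1$ and $N\cong\RR$. Let $(r,\vartheta,t)$ be polar Fermi coordinates with respect to a parallel normal frame. In the basis $\partial_\vartheta,\partial_t$ we have $rA\to\diag(1,0)$ as $r\to0$. It follows that $A^\circ$ is a function of $r$ times $\diag(1,-1)$. Thus
	\[
		g=dr^2+a(r)^2d\vartheta^2+b(r)^2dt^2,\qquad a=r+O(r^3),\quad b(0)=1 .
	\]
	Up to sign, $b'(0)$ is the component of the geodesic curvature of $N$ in the direction $\vartheta$. It is independent of $\vartheta$, so it vanishes. The uniqueness in Lemma \ref{local} identifies $g$ with the example just constructed.
\end{proof}

\section{Shrinking Solitons on Line Bundles}\label{bundles}

In this section we work with the second family. We put $K=m+2j$ and assume that
\begin{align}\label{H}
	2j\leq m,\qquad q^2K^3<m^3,\qquad m\geq8\ \text{ if } j>0 .
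\end{align}

\begin{lemma}\label{data}
	For every $n\geq4$ other than $5,7,9$, one can choose $\ell$, $s$ and $V$ so that \eqref{H} holds and $n=m+j+2$.
\end{lemma}

\begin{proof}
	If $n-1$ is not a power of two, write $n-1=s(2\ell+1)$ with $\ell\geq1$ and $s\in\{1,2,4,\ldots\}$. Take $V=\mathbf{1}^\perp$, so that $j=s-1$ and $\nu=1$. For even $n$ we have $s=1$, $K=m$ and $q\leq1/2$, and $M$ is the blow-up of $\mathbb{C}^{\ell+1}$ at the origin. For $s\geq2$ we have $2j<m$, $K<2m$ and $q\leq1/4$. Here $m\geq8$ unless $n=7$.

	If $n-1\geq16$ is a power of two, then $n=12\ell+5$ or $n=24\ell+9$ with $\ell\geq1$. Take $s=6$ or $s=12$, respectively. With $\tau$ the cyclic shift of $\RR^s$, let $V$ be the kernel of
	\[
		(\tau+1)(\tau^2+\tau+1)\qquad\text{or}\qquad(\tau+1)(\tau^2+\tau+1)(\tau^4-\tau^2+1).
	\]
	This is a rational subspace of $\mathbf{1}^\perp$, of dimension $3$ or $7$. The projection onto it commutes with $\tau$, so it has constant diagonal. Finally $q\leq1/2$, $K/m\leq19/12$ and $(19/12)^3<4$.
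\end{proof}

Define
\[
	X=x-y,\qquad Z=y-z,\qquad W=P-(K+2)Q,\qquad L=my+jz=h-x .
\]
Then
\begin{align}\label{sigma}
	\sigma=L(h+x)-my^2-jz^2 ,
\end{align}
and \eqref{eqA}, \eqref{rhos} give
\begin{align}\label{XZ}
	\begin{aligned}
		X'&=(m+2)Q+2jS-P+(u-h)X,&\qquad (Q/P)'&=2XQ/P,\\
		Z'&=P-2Q-KS+(u-h)Z,& (S/P)'&=-2ZS/P .
	\end{aligned}
\end{align}
The four functions
\begin{align}\label{four}
	rX,\qquad Z/r,\qquad \sigma,\qquad W
\end{align}
extend to even analytic functions of $r$. By \eqref{initial}, their values at $r=0$ are
\[
	1,\qquad \tfrac12(1-KS_0),\qquad 2L'(0)=m(1-jS_0)-(m+j)\mu(0),\qquad 1 .
\]
We let the parameters vary in the compact convex quadrilateral
\[
	\Pi=\{(\lambda,S_0):\ \lambda\geq0,\ \ 0\leq S_0\leq1/K,\ \ \sigma(0)\geq0\}.
\]
When $j=0$ we omit $Z$ and $S_0$, and $\Pi$ is an interval.

For a point of $\Pi$, let $T\in[0,\infty]$ be maximal such that the functions \eqref{four} are positive on $(0,T)$. Lemma \ref{cone} applies on this interval, and $S\leq P/K$ there by \eqref{XZ}. Our aim is to find a parameter with $T=\infty$. The key computation is the following.

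\begin{lemma}\label{tangency}
	Suppose that at some $r>0$ we have $x\geq y\geq z$, $h>0$, $0<Q\leq P/K$ and $0\leq S\leq P/K$. If $\sigma=\sigma'=0$ there, then $\sigma''<0$.
\end{lemma}

\begin{proof}
	At this point $|A|^2=h^2=-h'$, $\langle A,A'\rangle=-h^3$ and $h''=2h^3$. Pairing \eqref{eqA} with $A$ and using \eqref{conseq}, we get
	\[
		\langle\rho,A\rangle=\mu h-uh^2=-(n-1)\mu' .
	\]
	Put $\bar h=nh/(n-1)$. The derivative of \eqref{eqA} is $A''=\rho'-\mu'I+(\mu+h^2)A+(u-h)A'$, so
	\[
		\langle A,A''\rangle=\langle\rho',A\rangle+\bar h\langle\rho,A\rangle+2h^4 .
	\]
	Since $|A'|^2\geq h^4$ by the Cauchy--Schwarz inequality,
	\[
		\tfrac12\sigma''=3h^4-|A'|^2-\langle A,A''\rangle\leq-\langle\rho',A\rangle-\bar h\langle\rho,A\rangle .
	\]
	By \eqref{rhos},
	\begin{align*}
		\langle\rho,A\rangle&=m\left(Py-Q(2y-x)-jS(2y-z)\right),\\
		\langle\rho',A\rangle&=-2m\left(Py^2-Q(2y-x)^2-jS(2y-z)^2\right).
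	\end{align*}
	Thus, with $\varphi(t)=t(\bar h-2t)$,
	\[
		\frac{\sigma''}{2m}\leq E:=-P\varphi(y)+Q\varphi(2y-x)+jS\varphi(2y-z).
	\]

	Note that $x>0$. If $y\leq0$, then $L\leq0$, and \eqref{sigma} forces $y=z=0$. In this case $E=Q\varphi(-x)<0$.

	Assume that $y>0$. Then $j>0$, for otherwise $\sigma=my(h+x-y)>0$. Hence $m\geq8$, and $h^2=|A|^2\geq(m+1)y^2$ gives $h\geq3y$. Therefore $\psi:=\bar h-2y>y$. Also $L>0$ by \eqref{sigma}. As $2y-z\geq y$ and $j(2y-z)=Ky-L$, we have
	\[
		jS\varphi(2y-z)\leq jS(2y-z)\psi\leq\frac PK(Ky-L)\psi .
	\]
	Since $\varphi(y)=y\psi$, it follows that
	\[
		E\leq-\frac PKL\psi+Q\varphi(t),\qquad t=2y-x\leq y .
	\]
	If $t\leq0$, then $\varphi(t)\leq0$ and we are done. If $t>0$, then $L=h-2y+t\geq y+t$, so
	\[
		\varphi(t)=t\psi+2t(y-t)\leq t\psi+\tfrac12y^2<L\psi .
	\]
	As $Q\leq P/K$, we conclude that $E<0$.
\end{proof}

\begin{proposition}\label{exit}
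	If $T<\infty$, then one of the functions \eqref{four} is negative just after $T$. Moreover, $rX$, $Z/r$ and $\min\{\sigma,W\}$ do not all vanish at $T$.
\end{proposition}

\begin{proof}
	Assume first that $T>0$. At $T$ we have $h>0$, the functions \eqref{four} are nonnegative, and at least one of them vanishes. A function which is positive before $T$ and vanishes at $T$ has nonpositive derivative there. If that derivative is zero, its second derivative is nonnegative.

	Suppose that $X=Z=0$ (or just $X=0$, if $j=0$). Then $A^\circ=0$, so $\sigma>0$. By \eqref{XZ}, $KX'+2jZ'=-mW$. If $W=0$, then $X'=Z'=0$, and so $Q=S=P/(K+2)$. But \eqref{XZ} can be read as a linear homogeneous system for $X$, $Z$, $Q/P-1/(K+2)$ and $S/P-1/(K+2)$. We would get $X\equiv0$, which is false. Hence $W>0$, and $X'<0$ or $Z'<0$. This also proves the second assertion.

	In each of the remaining cases we find a vanishing function with negative derivative.
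	\begin{itemize}
		\item If $X=0<Z$ and $X'=0$, then $2jS=P-(m+2)Q\geq2jQ>0$ and $X''=-4jSZ<0$. This is impossible, so $X'<0$.
		\item If $Z=0<X$ and $Z'=0$, then $Z''=-4QX<0$. So $Z'<0$.
		\item If $W=0<X$, then $(W/P)'<0$ by \eqref{XZ}.
		\item If $\sigma=0$, then $\sigma'<0$ by Lemma \ref{tangency}.
	\end{itemize}

	Now let $T=0$. Then $rX=1$ at $T$, and either $KS_0=1$ or $\sigma(0)=0$. Recall that $Q=q^2r^2/4+O(r^4)$. If $KS_0=1$, then $Z=O(r^3)$ and $P-KS=O(r^4)$. So \eqref{XZ} gives $Z=-q^2r^3/8+O(r^5)$.

	If $\sigma(0)=0$, then $L=L_3r^3+O(r^5)$ and $(m+j)y'(0)=jZ'(0)\geq0$. Also $(1/h)'=1-\sigma/h^2=1+O(r^4)$, so $h=1/r+O(r^3)$, and $\mu=\mu(0)+O(r^4)$ by \eqref{equ}. Comparing the coefficients of $r^2$ in
	\[
		L'+(h-u)L=m(P-2Q-jS)-(m+j)\mu
	\]
	gives $4L_3=-my'(0)(1-KS_0)-mq^2/2<0$. By \eqref{sigma}, $\sigma<0$ for small $r>0$.
\end{proof}

Next we examine the side $\lambda=0$ of $\Pi$.

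\begin{proposition}\label{flat}
	If $\lambda=0$, then $T<\infty$, and $\sigma$ and $W$ are positive at $T$.
\end{proposition}

\begin{proof}
	Here $\sigma(0)>0$, so the claim is clear if $T=0$. Let $T>0$. We have $u\equiv\mu\equiv0$, and $\sigma=m(P-Q-jS)$ by \eqref{conseq}. Since $(Jz)'=mSJ\geq0$, we have $x>y>z\geq0$ on $(0,T)$. When $j=0$, the positivity of $y$ follows from that of $\sigma$.

	The function $G=z(h+x)-mS$ vanishes at $r=0$ by \eqref{initial}. A direct computation gives
	\[
		G'+(h+x+4y-2z)G=z\left((h+x)(4y-2z)-my^2-jz^2+mQ\right).
	\]
	The right-hand side is nonnegative, because $4y-2z\geq2y$ and $hy\geq my^2+jz^2$. So $G\geq0$. Together with \eqref{sigma}, this yields
	\[
		\rho_2=\frac\sigma m-Q-jS\geq y(h+x-y)-Q-\frac jmy^2 .
	\]
	Using $y'=\rho_2-hy$ and $Q'=(2x-4y)Q$, we obtain
	\[
		\left(\log\frac Q{y^2}\right)'\leq-2y\left(1-\frac jm-\frac Q{y^2}\right).
	\]
	At $r=0$, $Q/y^2$ equals $q^2/(1-2jS_0)^2\leq\gamma:=(qK/m)^2$. By \eqref{H}, $\gamma<m/K\leq1-j/m$. Therefore $Q\leq\gamma y^2$ up to $T$, and in particular $y>0$. Consequently, for finite $r\in(0,T]$,
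	\[
		\sigma\geq myh>0,\qquad P\geq\frac\sigma m+Q\geq(m+1)y^2+Q>(K+2)Q ,
	\]
	where we used $(K+1)\gamma<m+1$ in the last step.

	It remains to exclude $T=\infty$. We have
	\[
		\left(\log\frac xh\right)'=\frac{mQ}x-\frac\sigma h\leq-m(1-\gamma)y ,
	\]
	while $x/h\geq1/(n-1)$. If $T=\infty$, then $y$ is integrable, so $P$ is bounded away from zero. But $Q\leq P/4$ and $jS\leq P/4$, so $mP/2\leq\sigma\leq h^2\leq(n-1)^2/r^2$. This is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}\eqref{itA}}]
	Choose the bundle as in Lemma \ref{data}. Suppose that $T<\infty$ on all of $\Pi$. By Proposition \ref{exit} and continuous dependence on the parameters, $T$ is continuous on $\Pi$. Let $E_1$, $E_2$, $E_3$ be the sets of parameters for which $rX$, $Z/r$, $\min\{\sigma,W\}$, respectively, vanishes at $T$. They are closed, they cover $\Pi$, and they have no common point.

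	If $j>0$, regard $\Pi$ as a topological triangle with sides
	\[
		\Pi_1=\{KS_0=1\}\cup\{\sigma(0)=0\},\qquad \Pi_2=\{S_0=0\},\qquad \Pi_3=\{\lambda=0\}.
	\]
	On $\Pi_1$ we have $T=0$, so $E_1\cap\Pi_1=\emptyset$. On $\Pi_2$ we have $Z'(0)>0$ and $(Je^{-f}Z)'=(P-2Q)Je^{-f}>0$ on $(0,T]$, so $E_2\cap\Pi_2=\emptyset$. By Proposition \ref{flat}, $E_3\cap\Pi_3=\emptyset$. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm}, three closed sets which cover a triangle, the $i$-th one missing the $i$-th side, have a common point. This is a contradiction. If $j=0$, the disjoint closed sets $E_1$ and $E_3$ cover the interval $\Pi$ and each contains an endpoint, which is also impossible.

	Hence $T=\infty$ for some parameter, and $\lambda>0$ by Proposition \ref{flat}. If $j>0$, we claim that $S/P>1/(K+2)$ for all $r$, so that in particular $S_0>0$. Otherwise $P-2Q-KS>0$ for all large $r$, since $S/P$ is nonincreasing and $W>0$. Then $Je^{-f}Z$ is eventually increasing and positive. By Lemma \ref{cone}, $f\geq f(0)+\lambda r^2/2$ and $J=O(r^{n-1})$, so $Z\to\infty$. This contradicts $Z\leq2h$.

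	We have obtained a complete shrinking soliton with $|A|<h$. The monotone functions $Q/P$ and $S/P$ have finite positive limits. By \eqref{XZ}, $X$ and $Z$ are integrable at infinity, and hence so is $|A^\circ|$. All the hypotheses of Lemma \ref{cone} hold, and the discussion following that lemma finishes the proof.
\end{proof}

\section{Shrinking Solitons in Dimensions Five, Seven and Nine}\label{low}

Let $d\in\{2,3,4\}$. We use the warped products on $\RR^{d+1}\times N$, where $N$ is the round $d$-sphere with $P_0=1$. Let $\lambda\geq0$ be so small that $\mu(0)<1$. Then $x,y>0$ near $r=0$, and we let $(0,T)$ be the maximal interval where this holds. Since $h^2/d-|A|^2=2dxy$, Lemma \ref{cone} applies on it. With $X=x-y$ and $w=\frac12\log(P/F)$, we have
\begin{align}\label{weq}
	w'=X,\qquad X'=-2\sqrt{FP}\sinh w+(u-h)X .
\end{align}
The next lemma is due to B\"ohm \cite{bohm}. We include a short proof.

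\begin{lemma}\label{osc}
	If $\lambda=0$, then $T=\infty$ and $X$ changes sign infinitely many times.
\end{lemma}

\begin{proof}
	Here $u\equiv0$, $(Jx)'=FJ$ and $(Jy)'=PJ$, so $T=\infty$. Put $\Lambda=(FP)^{1/4}$, and let a dot denote the derivative in the variable $t$ given by $dt=\Lambda\,dr$. Since $\Lambda'/\Lambda=-h/2d\geq-1/r$, we have $t\to\infty$ as $r\to\infty$. The identity $\sigma=\tr\rho$ reads
	\[
		\frac{2d-1}{2d}h^2=2d\Lambda^2\mathcal{E},\qquad \mathcal{E}=\cosh w+\frac{\dot w^2}4 .
	\]
	Thus \eqref{weq} becomes
	\[
		\ddot w+\sqrt{(2d-1)\mathcal{E}}\,\dot w+2\sinh w=0 .
	\]
	The function $\mathcal{E}$ is proper in $(w,\dot w)$ and decreases strictly along nonconstant solutions. Hence $(w,\dot w)\to(0,0)$. The linearization at the origin is $\ddot w+\sqrt{2d-1}\,\dot w+2w=0$, which is a focus because $2d-1<8$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}\eqref{itB}}]
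	Let $\lambda>0$ and suppose that $T<\infty$. Since $h(T)>0$, exactly one of $x$, $y$ vanishes at $T$, say $y$. If also $y'(T)=0$, then \eqref{eqA}, \eqref{conseq} and \eqref{coneest} give
	\[
		y''=-\mu'=-\frac{h(uh-d\mu)}{d(n-1)}<0
	\]
	at $T$, which is impossible. So $y'(T)<0$. The same argument applies to $x$. It follows that $T$ is continuous in $\lambda>0$ wherever it is finite.

	By uniqueness for \eqref{weq}, the zeros of $X$ are simple. Moreover $rX=1$ at $r=0$, and $X(T)\neq0$. Thus the number of zeros of $X$ in $(0,T)$ is finite and locally constant on $\{\lambda>0:T<\infty\}$. By Lemma \ref{osc} and continuous dependence, this number tends to infinity as $\lambda\to0$. So $T$ cannot be finite on a whole interval $(0,\varepsilon)$, and there is a sequence of positive numbers $\lambda_i\to0$ for which $T=\infty$.

	The corresponding solitons are complete. By Lemma \ref{cone}, $R$ equals $R_d=d\mu(0)$ on the zero section and is strictly smaller elsewhere, so it is not constant. The ratio between $\max R$ and the intrinsic scalar curvature of the set where it is attained is $\mu(0)$. This ratio is invariant under homotheties, and it takes distinct values for distinct $\lambda_i$.
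\end{proof}

\end{document}
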